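\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace,booktabs}
\usepackage[linesnumbered,ruled]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\maxcut}{\textsc{Max-Cut}\xspace}
\newcommand{\maxbis}{\textsc{Max-Bisection}\xspace}
\newcommand{\maxtricut}{\textsc{Max-3-Cut}\xspace}
\newcommand{\maxtris}{\textsc{Max-3-Section}\xspace}
\newcommand{\maxksec}{\textsc{Max-$k$-Section}\xspace}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}

\title{A 0.825-Approximation Algorithm for the Max-3-Section Problem}
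\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \maxtris problem one must split the vertices of an edge-weighted graph
into three parts of the same size so that the weight of the cut edges is as large
as possible. We give a polynomial time algorithm with approximation ratio
$0.825$. The best previous guarantee was $0.795$, for an algorithm whose
conjectured ratio is $0.8192$, and ratios above $0.83601$ are unique games hard.
Our algorithm rounds one randomly chosen part according to the marginals of a
semi-definite relaxation. It then splits the remaining vertices by an unbiased
random hyperplane, ignoring their marginals. The resulting separation
probability has a product form, which we bound without a computer search. The
method extends to four and five parts, and proves the conjecture of Katzelnick,
Pillai, Schwartz, and Singh that \maxksec has a $0.8192$-approximation for
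$k=3,4,5$.
\end{abstract}

\section{Introduction}

The subject of this paper is \maxtris. The input is an undirected graph
$G=(V,E)$ with non-negative edge weights, and the task is to divide $V$ into three
parts of equal size so as to maximize the weight of the edges whose endpoints lie
in different parts. The basic problem of this kind is \maxcut, in which there are
two parts of arbitrary sizes. Random hyperplane rounding, due to Goemans and
Williamson \cite{GW95}, approximates it within $0.878$, and this is optimal under
the unique games conjecture \cite{KKMO}.

With three parts of arbitrary sizes one obtains \maxtricut. The algorithm of
Frieze and Jerrum \cite{FJ97} has ratio $0.836008\ldots$ for this problem
\cite{GW04,KPW04}. Heilman \cite{Heilman26} recently proved matching hardness
under the unique games conjecture, and a proof of that conjecture has been
announced in \cite{OpenAI26}. The hardness carries over to \maxtris: on three
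disjoint copies of a graph, any 3-cut can be balanced by shifting its labels
cyclically between the copies.

With two parts of equal size one obtains \maxbis. Raghavendra and Tan \cite{RT12}
used the Lasserre hierarchy to approximate it within $0.85$, and Austrin,
Benabbas, and Georgiou \cite{ABG16} raised this to $0.8776$. Hence for two parts
the balance constraint costs less than $0.001$ in the approximation ratio.

Less is known about \maxksec, the problem with $k$ equal parts, when $k\ge3$.
A random balanced partition has ratio $1-1/k$. For $k=3$, Ling \cite{Ling09}
obtained $0.6733$, and Katzelnick, Pillai, Schwartz, and Singh \cite{KPSS23}
obtained $0.795$ by a branch and bound computation of about $150{,}000$ CPU hours.
They showed that an edge-by-edge analysis of their algorithm cannot give more than
about $0.8192$. They also conjectured that $0.8192$ is achievable in polynomial
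time for $k=3,4,5$. Our aim is to narrow the gap between $0.795$ and $0.836$.

\subsection{Our Results and Techniques}

All algorithms below are randomized. They always return an exactly balanced
partition, and ratios refer to its expected value. Our main result is the
following.

\begin{theorem}\label{thm:main}
\maxtris can be approximated within $0.825$ in polynomial time.
\end{theorem}

This reduces the gap to the hardness bound from about $0.041$ to about $0.011$.
The method also applies to more parts.

\begin{theorem}\label{thm:k}
\maxksec can be approximated in polynomial time within $0.825$ for $k=4$, and
within $0.84$ for $k=5$.
\end{theorem}

The two theorems prove the conjecture mentioned above, with better constants.
Together with \cite{ABG16} for $k=2$ and the random partition for $k\ge6$, they
show that $0.825$ is achievable for every $k$. We do not determine whether
\maxtris can be approximated as well as \maxtricut. That would require a
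different rounding, since ours has ratio below $0.827$ on one edge configuration
(Observation~\ref{obs:limit}).

Our starting point is the algorithm of \cite{KPSS23}. It orders the parts at
random and creates the first part by the threshold rounding of \cite{RT12}, which
preserves marginals. It then applies threshold rounding again, with conditional
marginals, to split the remaining vertices. We keep its relaxation and its first
stage, and we replace the second stage.

The main observation is that the second stage does not need the marginals. Once a
third of the vertices has been removed, any rule that sends each remaining vertex
to either side with probability $1/2$ is balanced in expectation. (That one can
gain by giving up exact marginals was shown for \maxbis in \cite{ABG16}.) This
discards information even when the solution of the relaxation is integral. A cut
edge of an integral solution is lost if the first part contains neither endpoint
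and the second stage puts the endpoints together. This happens with probability
$1/6$, which we can afford because $5/6>0.825$.

In return, the second stage can be plain hyperplane rounding, applied to vectors
that do not depend on which part came first. We use a centered version of the
Frieze--Jerrum vectors. For nearly integral vertices we add independent noise, as
in Zwick's outward rotations \cite{Zwick99}. The probability of separating an
edge then depends on just two numbers: the sum $S$ of the three first-stage
collision probabilities, and the second-stage correlation $r$.

To bound $S$, we show that the loss of threshold rounding on one part is at most
a piecewise linear function of a single covariance (Lemma~\ref{lem:gauss}). The
proof uses Jensen's inequality and twelve evaluations of closed formulas. What
remains is to relate these covariances to $r$ using the constraints of the
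relaxation, and this leads to inequalities in one variable.

\subsection{Additional Related Work}

For general $k$, Andersson \cite{Andersson99} gave an algorithm for \maxksec with
ratio $1-1/k+\Theta(k^{-3})$. For $k=2$, Brakensiek, Huang, Potechin, and Zwick
\cite{BHPZ25} gave evidence that \maxbis is strictly harder to approximate than
\maxcut.

\subsection{Paper Organization}

Section~\ref{sec:prelim} collects facts about Gaussians, and Section~\ref{sec:sdp}
recalls the relaxation. Section~\ref{sec:alg} describes the algorithm and reduces
Theorem~\ref{thm:main} to an inequality for a single edge, which is proved in
Section~\ref{sec:analysis}. Section~\ref{sec:k} treats $k=4,5$. Two lemmas are
proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

Throughout, $k\in\{3,4,5\}$, the number of vertices $n$ is divisible by $k$, and
the edge weights $\omega_{uv}$ sum to $1$. A random balanced partition shows that
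the optimal value satisfies $\OPT\ge2/3$.

Let $\Phi$ be the standard normal distribution function. For standard jointly
Gaussian $X,Y$ with correlation $t$, put
$\Gamma_t(x,w)\triangleq\Pr[X\le\Phi^{-1}(x),\,Y\le\Phi^{-1}(w)]$.
We use four classical facts. First, $X$ and $Y$ have the same sign with
probability $\frac12+\frac{\arcsin t}{\pi}$ (see \cite{GW95}). Second, for
$x,w\in(0,1)$, $a=\Phi^{-1}(x)$, $a'=\Phi^{-1}(w)$ and $t\in[0,1]$, Plackett's
identity \cite{Plackett54} gives
\begin{equation}\label{eq:plackett}
xw-\Gamma_{-t}(x,w)=\frac1{2\pi}\int_0^t
\exp\left(-\frac{a^2+a'^2+2\tau aa'}{2(1-\tau^2)}\right)
\frac{d\tau}{\sqrt{1-\tau^2}}.
\end{equation}
Third, for every real $a$ (see \cite{Owen56}),
\begin{equation}\label{eq:owen}
4\Phi(a)(1-\Phi(a))=\frac4\pi\int_0^1\frac{e^{-a^2(1+\tau^2)/2}}{1+\tau^2}\,d\tau.
\end{equation}
Fourth, let $X,Y$ be standard Gaussian vectors that are jointly Gaussian with
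$\EE[XY^T]=tI$. For bounded $f$ and $g$, Gebelein's inequality \cite{Gebelein41},
which follows from the Hermite expansion, states that
\begin{equation}\label{eq:gebelein}
|\Cov(f(X),g(Y))|\le|t|\sqrt{\Var f(X)\,\Var g(Y)}.
\end{equation}

\section{The SDP Relaxation}\label{sec:sdp}

We use the relaxation of \cite{KPSS23}, written here for $k$ parts:
\begin{align*}
(\mathrm{SDP})\qquad\text{maximize}\quad
&\sum_{(u,v)\in E}\omega_{uv}\Big(1-\sum_{i=1}^k\by_u^i\cdot\by_v^i\Big)\\
\text{s.t.}\quad
&\|\by_\emptyset\|^2=1,\quad\|\by_u^i\|^2=\by_\emptyset\cdot\by_u^i,\quad
 \sum_{j}\|\by_u^j\|^2=1&&\forall u,i\\
&\by_u^i\cdot\by_u^j=0&&\forall u,\ i\ne j\\
&\by_u^i\cdot\by_v^j\ge0&&\forall u,v,i,j\\
&\sum_{u\in V}\|\by_u^i\|^2=n/k&&\forall i.
\end{align*}
The vector $\sum_i\by_u^i$ has norm $1$ and has inner product $1$ with
$\by_\emptyset$, so it equals $\by_\emptyset$. Hence the numbers
$\by_u^i\cdot\by_v^j$ form a distribution of a pair of labels $(X_u,X_v)$, with
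marginals $\|\by_u^i\|^2$ and $\|\by_v^j\|^2$. For a fixed pair $u\ne v$ we write
\[
x_i\triangleq\|\by_u^i\|^2,\qquad w_i\triangleq\|\by_v^i\|^2,\qquad
\alpha_i\triangleq\by_u^i\cdot\by_v^i,\qquad c_i\triangleq\alpha_i-x_iw_i,
\]
\[
s\triangleq\sum_i\alpha_i,\qquad p\triangleq\sum_ix_iw_i,\qquad
A\triangleq\sum_{i:\,c_i>0}c_i,\qquad N\triangleq\sum_{i:\,c_i<0}|c_i|.
\]
Thus $A-N=s-p$, and an edge $(u,v)$ contributes $\omega_{uv}(1-s)$ to the
objective. The local distribution gives
$\max\{0,x_i+w_i-1\}\le\alpha_i\le\min\{x_i,w_i\}$, and therefore
\begin{equation}\label{eq:feasible}
-\min\{x_iw_i,(1-x_i)(1-w_i)\}\ \le\ c_i\ \le\ \alpha_i(1-x_i)\ \le\ \alpha_i-\alpha_i^2.
\end{equation}
In particular $N\le p$.

\subsection{Globally Uncorrelated Solutions}

A solution is \emph{$\delta$-independent} if the mutual information $I(X_u;X_v)$,
averaged over uniformly random $u,v\in V$, is at most $\delta$. By Pinsker's
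inequality, $|c_i|\le\sqrt{2I(X_u;X_v)}$ for every $i$ \cite[Fact~4.3]{RT12}.
Such solutions are obtained by conditioning a solution of the Lasserre hierarchy.

\begin{lemma}[{\cite[Theorem~4.6]{RT12}}]\label{lem:RT}
For every $\delta>0$ one can find, in time $n^{\mathrm{poly}(1/\delta)}$, a feasible
$\delta$-independent solution to $\mathrm{SDP}$ of value at least $\OPT-\delta$.
\end{lemma}

\section{The Rounding Algorithm}\label{sec:alg}

In this section and the next, $k=3$. Define the centered vectors
$\tilde\bz_u^i\triangleq\by_u^i-\|\by_u^i\|^2\by_\emptyset$. They satisfy
$\|\tilde\bz_u^i\|^2=x_i(1-x_i)$ and $\tilde\bz_u^i\cdot\tilde\bz_v^i=c_i$. Let
$\bz_u^i$ be the unit vector in the direction of $\tilde\bz_u^i$, or any unit
vector if $\tilde\bz_u^i=0$. Put
\[
Q_u\triangleq\sum_i\|\tilde\bz_u^i\|^2=1-\sum_ix_i^2\le\frac23,\qquad
\bar Q_u\triangleq\max\Big\{Q_u,\frac38\Big\}.
\]
Let $\{\mathbf e_u\}_{u\in V}$ be orthonormal. The second stage uses the unit
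vectors
\begin{equation}\label{eq:h}
\bh_u\triangleq\frac1{\sqrt{\bar Q_u}}
\Big(\tilde\bz_u^1\oplus\tilde\bz_u^2\oplus\tilde\bz_u^3\oplus
\sqrt{\bar Q_u-Q_u}\;\mathbf e_u\Big).
\end{equation}

\begin{algorithm}[H]
\caption{Rounding for \maxtris}\label{alg}
\DontPrintSemicolon
\KwIn{a feasible solution to $\mathrm{SDP}$.}
\KwOut{a partition $\{C_1,C_2,C_3\}$ of $V$.}
Choose $i\in\{1,2,3\}$ uniformly, and let $j<\ell$ be the other two indices.\;
Sample independent standard Gaussian vectors $\bg_1$ and $\bg_2$.\;
Set $C_i\triangleq\{u\in V:\bz_u^i\cdot\bg_1\le\Phi^{-1}(\|\by_u^i\|^2)\}$.\;
Set $C_j\triangleq\{u\in V\setminus C_i:\bh_u\cdot\bg_2\ge0\}$ and
$C_\ell\triangleq V\setminus(C_i\cup C_j)$.\;
\end{algorithm}

\medskip
For a pair $u\ne v$, let $t_i\triangleq\bz_u^i\cdot\bz_v^i$ and define
\[
S\triangleq\sum_i\Gamma_{t_i}(x_i,w_i),\qquad
D\triangleq\sqrt{\bar Q_u\bar Q_v}\in\Big[\frac38,\frac23\Big],\qquad
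r\triangleq\bh_u\cdot\bh_v=\frac{A-N}{D}.
\]
Finally, let $H(r)\triangleq\frac32+\frac{\arcsin r}{\pi}$.

\begin{lemma}\label{lem:prob}
Algorithm~\ref{alg} separates $u$ and $v$ with probability
$\frac13\big(4-(1+S)H(r)\big)$.
\end{lemma}

\begin{proof}
Fix $i$ and write $\Gamma=\Gamma_{t_i}(x_i,w_i)$. Both vertices are in $C_i$ with
probability $\Gamma$, and neither is with probability $1-x_i-w_i+\Gamma$.
Independently, they lie on the same side of the hyperplane with probability
$F=H(r)-1$. Averaging over $i$, they share a part with probability
$\frac13\big(S+(1+S)F\big)=\frac13\big((1+S)H(r)-1\big)$.
\end{proof}

The following inequality is the core of the paper. It is proved in
Section~\ref{sec:analysis}.

\begin{proposition}\label{prop:edge}
For every feasible solution and every pair $u\ne v$,
\begin{equation}\label{eq:goal}
(1+S)H(r)\le1.5249+2.4751\,s.
\end{equation}
Equivalently, $u$ and $v$ are separated with probability at least $\mu(1-s)$,
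where $\mu\triangleq2.4751/3>0.825$.
\end{proposition}

The sizes of the parts are corrected as in \cite{RT12,KPSS23}. The proof of the
next lemma is in Appendix~\ref{app:balance}.

\begin{lemma}\label{lem:balance}
If the input of Algorithm~\ref{alg} is $\delta$-independent, then its output can
be made exactly balanced in polynomial time, with an expected loss of
$O(\delta^{1/4}+n^{-1/2})$ in value.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute the solution of Lemma~\ref{lem:RT}, round it by Algorithm~\ref{alg}, and
apply Lemma~\ref{lem:balance}. By Proposition~\ref{prop:edge}, the expected value
of the result is at least $\mu(\OPT-\delta)-O(\delta^{1/4}+n^{-1/2})$. Since
$\mu>0.825$ and $\OPT\ge2/3$, this is at least $0.825\,\OPT$ when $\delta$ is a
small enough constant and $n$ exceeds a constant. Smaller instances are solved by
enumeration.
\end{proof}

Proposition~\ref{prop:edge} is nearly tight.

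\begin{observation}\label{obs:limit}
Suppose $(X_u,X_v)$ is a uniformly random pair of distinct labels. Then $s=0$,
$t_i=r=-1/2$ and $S=3\Gamma_{-1/2}(1/3,1/3)\approx0.1402$. Hence
Algorithm~\ref{alg} separates $u$ and $v$ with probability about $0.8266$.
\end{observation}

\section{Bounding the Separation Probability}\label{sec:analysis}

We first bound $S$, and then prove \eqref{eq:goal} separately for $r\le0$ and
$r>0$.

\subsection{The Loss in the First Stage}

The following lemma is proved in Appendix~\ref{app:gauss}.

\begin{lemma}\label{lem:gauss}
Let $x,w\in(0,1)$ and $0<\nu\le\min\{xw,(1-x)(1-w)\}$. Put
$t=\nu/\sqrt{x(1-x)w(1-w)}$ and $J=xw-\Gamma_{-t}(x,w)$. Then $J\ge0$, and
$\nu-J\le m\nu+b$ for each of the pairs
\begin{equation}\label{eq:pairs}
(m,b)\in\big\{(0.48,\,0.0055),\ (\tfrac13,\,0.0125),\ (\tfrac14,\,0.0198)\big\}.
\end{equation}
\end{lemma}

If $c_i\ge0$, then \eqref{eq:gebelein} gives
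$\Gamma_{t_i}(x_i,w_i)\le x_iw_i+c_i=\alpha_i$. If $c_i<0$, then by
\eqref{eq:feasible} the lemma applies with $\nu=|c_i|$, and
$\Gamma_{t_i}(x_i,w_i)=\alpha_i+\nu-J$. Let $k^-$ be the number of indices with
$c_i<0$. Summing over $i$ we get, for each pair in \eqref{eq:pairs},
\begin{equation}\label{eq:S}
S\le s+N\qquad\text{and}\qquad S\le s+mN+k^-b.
\end{equation}
These two bounds hold for any number of parts.

\subsection{Non-Positive Correlation}

Suppose that $r=-\rho\le0$, so that $p=s+\rho D$. We first bound $p$ in terms of
$\rho$ and $s$. Define
\[
p_0(\rho)\triangleq
\begin{cases}
0.44\rho/(1-0.3\rho)&0\le\rho\le16/51,\\
\rho/(3-3\rho)&16/51\le\rho\le1/2,\\
2\rho/3&1/2\le\rho\le1.
\end{cases}
\]

\begin{claim}\label{cl:p}
We have $p\le p_0(\rho)+s/(1-\bar\rho)$, where $\bar\rho=\min\{\rho,1/2\}$.
\end{claim}

\begin{proof}
For $\rho\ge1/2$ use $D\le2/3$. Now let $\rho\le1/2$. By Cauchy--Schwarz,
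\[
2-Q_u-Q_v+2p=\sum_i(x_i+w_i)^2\ge\frac43.
\]
So if $Q_u,Q_v\ge3/8$, then $D\le(Q_u+Q_v)/2\le p+1/3$.

Otherwise, say $\bar Q_u=3/8$. Let $\eta=\min_iw_i$, and note that
$\eta\le\min\{p,1/3\}$. Since $\sum_iw_i^2\ge\eta^2+(1-\eta)^2/2$, we have
$\bar Q_v\le\frac12+\eta-\frac32\eta^2$. Therefore
\[
(0.44+0.3\eta)^2-D^2\ge0.0061-0.111\eta+0.6525\eta^2>0,
\]
because the discriminant is negative. Thus $D\le0.44+0.3p$.

Substituting into $p=s+\rho D$, we find that $p\le(s+\rho/3)/(1-\rho)$ or
$p\le(s+0.44\rho)/(1-0.3\rho)$. On $[0,1/2]$, the function $p_0$ is the larger of
these two bounds at $s=0$. The claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:edge} for $r\le0$]
Take the first pair of \eqref{eq:pairs} if $\rho\le16/51$, the second if
$16/51<\rho\le4/9$, and the third if $\rho>4/9$. By \eqref{eq:S},
Claim~\ref{cl:p} and $N\le p$,
\[
S\le3b+mp_0(\rho)+\Big(1+\frac m{1-\bar\rho}\Big)s.
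\]
If $\rho\le1/4$, the coefficient of $s$ is at most $1.64$ and $H(r)\le1.5$. If
$\rho>1/4$, it is at most $1.7$ and $H(r)\le1.43$. In both cases the product is at
most $2.46$. So it remains to show that
\begin{equation}\label{eq:T}
3b+mp_0(\rho)\le T(\rho)\triangleq\frac{1.5249}{H(-\rho)}-1
=\frac{1.0166}{1-\frac2{3\pi}\arcsin\rho}-1.
\end{equation}

\emph{The range $0\le\rho\le16/51$.} The Taylor coefficients of $T$ are
non-negative, and the first four give
\[
T(\rho)\ge0.0166+0.2157\rho+0.0457\rho^2+0.045\rho^3.
\]
The left side of \eqref{eq:T} is at most
$0.0165+0.2112\rho+0.0634\rho^2+0.021\rho^3$. The difference is at least
$\rho(0.0045-0.0177\rho+0.024\rho^2)$, and this quadratic has no real root.

\emph{The range $16/51\le\rho\le4/9$.} The function $T$ is convex, and its tangent
at $5/12$ gives $T(\rho)\ge0.2873\rho-0.00111$. The left side of \eqref{eq:T} is
the convex function $0.0375+\rho/(9-9\rho)$, so it is enough to compare it with
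this line at the two endpoints. There we have $0.0883<0.0890$ and
$0.1264<0.1265$, with the left sides rounded up and the right sides rounded down.

\emph{The range $4/9\le\rho\le1$.} The tangent at $1/2$ gives
$T(\rho)\ge0.3152\rho-0.01397$. On $[4/9,1/2]$ the left side of \eqref{eq:T} is the
convex function $0.0594+\rho/(12-12\rho)$. The comparisons at the endpoints are
$0.12607<0.12611$ and $0.1428<0.1436$. On $[1/2,1]$ the left side is linear, with
slope $1/6<0.3152$.
\end{proof}

\subsection{Positive Correlation}

Suppose now that $r>0$. The next two claims show that $s$ must then be large.

\begin{claim}\label{cl:small}
Let $0<r\le0.63$, and define $\sigma\in(0,0.274]$ by $\sigma-\sigma^2/2=3r/8$.
Then $s\ge\sigma+N/(1-\sigma)$.
\end{claim}

\begin{proof}
If all three $c_i$ are positive and $s>2/3$, then $N=0$ and there is nothing to
prove. We show that $A\le s-s^2/2$ in all other cases.

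If at most two $c_i$ are positive, let $s'\le s$ be the sum of the corresponding
$\alpha_i$. Then \eqref{eq:feasible} gives $A\le s'-s'^2/2\le s-s^2/2$. If all
three are positive and $s\le2/3$, let $\eta=\min_i\alpha_i$. Summing the
inequalities $x_iw_i\ge\alpha_i^2+\alpha_i(x_i+w_i-2\alpha_i)$ gives
\[
p\ge\frac{(s-\eta)^2}2+2\eta(1-s)\ge\frac{s^2}2+\eta(2-3s)\ge\frac{s^2}2,
\]
so again $A=s-p\le s-s^2/2$.

Since $A=rD+N$ and $D\ge3/8$, concavity now yields
\[
\frac{3r}8+N\le s-\frac{s^2}2\le\frac{3r}8+(1-\sigma)(s-\sigma).\qedhere
\]
\end{proof}

\begin{claim}\label{cl:large}
We have $s\ge2r-1+3N$.
\end{claim}

\begin{proof}
Let $A'=\sum_i\alpha_i(1-x_i)$, so that $A'\ge A$ by \eqref{eq:feasible}. For
each $i$,
\[
A'\le\alpha_i(1-x_i)+\sum_{j\ne i}x_j\le(1+s)(1-x_i).
\]
Consequently
\[
Q_u=A'+\sum_i(x_i-\alpha_i)(1-x_i)\ge A'+\frac{1-s}{1+s}A'\ge\frac{2A}{1+s}.
\]
By symmetry the same bound holds for $Q_v$, and hence for $D$. Thus
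$1+s\ge2A/D=2r+2N/D\ge2r+3N$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:edge} for $r>0$]
\emph{The range $0<r\le0.63$.} Some $c_i$ is positive, so $k^-\le2$. Then
\eqref{eq:S} gives
\[
S-s\le\tfrac3{13}N+\tfrac{10}{13}(0.48N+0.011)\le0.6N+0.0085.
\]
By the convexity of $\arcsin$ on $[0,0.63]$,
\[
H(r)\le\bar H\triangleq1.5+0.345r=1.5+0.92\sigma-0.46\sigma^2.
\]
As $\bar H<2.4751$, Claim~\ref{cl:small} implies
\[
(1+S)H(r)-2.4751s\le\big[(1.0085+\sigma)\bar H-2.4751\sigma\big]
+\frac N{1-\sigma}\big[(1.6-0.6\sigma)\bar H-2.4751\big].
\]
The second bracket is negative, since
$(1.6-0.6\sigma)\bar H\le2.4+0.572\sigma-1.2\sigma^2<2.47$. The first bracket
equals
\[
1.51275-0.04728\sigma+0.45609\sigma^2-0.46\sigma^3.
\]
This is convex on $[0,0.274]$ and is below $1.5246$ at both endpoints, which
proves \eqref{eq:goal}.

\emph{The range $0.63\le r\le1$.} Let $\theta=\arccos(r)/\pi$, so that
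$H(r)=2-\theta$. From $S\le s+N$ and Claim~\ref{cl:large} we get
\begin{equation}\label{eq:last}
1.5249+2.4751s-(1+S)H(r)\ge2r\theta-0.9502(1-r)+(4\theta-0.5747)N.
\end{equation}
The function $2r\theta/(1-r)$ is increasing on $[0,1)$. It exceeds $0.96$ at
$r=0.63$ and exceeds $2$ at $r=0.85$. For $r\le0.85$ we have $4\theta>0.7$, so the
right side of \eqref{eq:last} is non-negative. For $r\ge0.85$, note that
Claim~\ref{cl:large} and $s\le1$ give $N\le\frac23(1-r)$. The right side is then
at least $(2-0.9502-0.3832)(1-r)\ge0$.
\end{proof}

\section{Max-$k$-Section}\label{sec:k}

Let $k\in\{4,5\}$. Define $\bh_u$ as in \eqref{eq:h}, using all $k$ centered
vectors and the constant $\bar Q_u=1-1/k\ge Q_u$. Then
$r=\bh_u\cdot\bh_v=\frac k{k-1}(A-N)$. Choose $i\in\{1,\dots,k\}$ uniformly and
form $C_i$ as in Algorithm~\ref{alg}. Divide the plane into $k-1$ congruent
sectors around the origin, one for each remaining part. Assign each $u\notin C_i$
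to the sector that contains $(\bh_u\cdot\bg_2,\bh_u\cdot\bg_3)$, where $\bg_2$ and
$\bg_3$ are new independent Gaussian vectors.

The points of $u$ and $v$ fall in the same sector with probability
\[
F=\frac13+\frac3{4\pi^2}\big(\arccos^2(-r)-\arccos^2(r/2)\big)\quad(k=4),\qquad
F=\Big(\frac12+\frac{\arcsin r}\pi\Big)^2\quad(k=5).
\]
The first formula is from \cite{GW04,KPW04}, and the second describes two
independent hyperplanes. As in Lemma~\ref{lem:prob}, the probability $P$ that $u$
and $v$ share a part satisfies
\[
kP=(k-2)F+(1+F)S.
\]

\begin{proof}[Proof of Theorem~\ref{thm:k}]
Suppose first that $r=-\rho\le0$. We claim that
$(k-2)F\le\frac{k-2}{k-1}-\frac{3\rho}{2\pi}$. For $k=5$ this follows from
$F\le\frac12(\frac12-\frac\rho\pi)$. For $k=4$, put $\theta=\arcsin\rho$ and
$\theta'=\arcsin(\rho/2)$. Then $\theta-\theta'\le\pi/3$, and the claim follows
from
\[
\arccos^2(-\rho/2)-\arccos^2\rho=(\theta+\theta')(\pi-\theta+\theta')\ge\pi\rho.
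\]
Next, $N\le p=s+\frac{k-1}k\rho$, so \eqref{eq:S} gives
$S\le1.48s+0.48\frac{k-1}k\rho+0.0055k$. Since $1+F\le\frac k{k-1}$,
\[
kP\le\frac{k-2+0.0055k^2+1.48ks}{k-1}+\Big(0.48-\frac3{2\pi}\Big)\rho.
\]
The last term is at most $0.0026$. Hence $P\le0.1747+s/2$ for $k=4$, and
$P\le0.158+s/2$ for $k=5$. So $1-P$ is at least $0.8253(1-s)$ and $0.842(1-s)$,
respectively.

Suppose next that $r>0$. Applying \eqref{eq:gebelein} to each sector gives
$F\le\frac{1+(k-2)r}{k-1}$, and \eqref{eq:feasible} gives $A\le s-s^2/k$. Thus
$F\le F_0-\beta N$, where
\[
\beta=\frac{k(k-2)}{(k-1)^2},\qquad F_0=\frac1{k-1}+\beta\Big(s-\frac{s^2}k\Big).
\]
Together with $S\le s+N$, this yields
\[
kP\le(k-2+s)F_0+s+\big(1+F_0-\beta(k-2+s)\big)N.
\]
The coefficient of $N$ is at most $\frac k{k-1}-\beta(k-2)<0$. Moreover,
$1-F_0=\frac{k-2}{(k-1)^2}(1-s)(k-1-s)$ and $(k-2+s)(k-1-s)\ge(k-2)(k-1)$.
Therefore
\[
k(1-P)\ge2(1-s)+(k-2+s)(1-F_0)\ge\Big(2+\frac{(k-2)^2}{k-1}\Big)(1-s).
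\]
So $1-P\ge\frac56(1-s)$ for $k=4$, and $1-P\ge0.85(1-s)$ for $k=5$.

The proof of Lemma~\ref{lem:balance} covers this rounding as well, and we finish
as in the proof of Theorem~\ref{thm:main}.
\end{proof}

\appendix

\section{Missing Proof from Section~\ref{sec:alg}}\label{app:balance}

\begin{proof}[Proof of Lemma~\ref{lem:balance}]
We treat Algorithm~\ref{alg} and the rounding of Section~\ref{sec:k} together.
Condition on the index $i$ of the first part. The balance constraint of
$\mathrm{SDP}$ gives $\EE|C_i|=n/k$. The second stage gives each vertex a uniform
label, independently of the first stage. So $\EE|C_j|=(n-n/k)/(k-1)=n/k$ for
$j\ne i$.

Fix $j$. The indicator of $u\in C_j$ is a product $B_uB'_u$ of an indicator from
the first stage and an indicator from the second, with $B'_u=1$ if $j=i$. For
$u\ne v$, the independence of the stages and \eqref{eq:gebelein} give
\[
\Cov(B_uB'_u,B_vB'_v)\le|\Cov(B_u,B_v)|+|\Cov(B'_u,B'_v)|
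\le|c_i|+\frac{|r|}4\le3\sqrt{2I(X_u;X_v)}.
\]
The last step uses $|r|\le8\max_\ell|c_\ell|$. Averaging over $u,v$ and using the
concavity of the square root, we get $\Var(|C_j|/n)\le1/n+3\sqrt{2\delta}$. Hence
$\Delta=\max_j(|C_j|/n-1/k)$ satisfies
\[
\EE\Delta\le\sqrt{k\big(1/n+3\sqrt{2\delta}\big)}.
\]
From each part with $|C_j|>n/k$, remove a uniformly random set of $|C_j|-n/k$
vertices, and use these vertices to fill the smaller parts. Given the partition,
each vertex moves with probability at most $k\Delta$. An edge can be lost only if
one of its endpoints moves, so the expected loss is at most $2k\,\EE\Delta$.
\end{proof}

\section{Missing Proof from Section~\ref{sec:analysis}}\label{app:gauss}

We begin with an inequality in one variable.

\begin{claim}\label{cl:poly}
For $0<t<1$,
\[
\frac{t^2}6+\frac{t^4}{20}-\frac\pi8\cdot t\ln^2t\cdot\frac{-\ln(1-t^2)}{t^2}
\ \ge\ \frac8{15}t-0.3335.
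\]
\end{claim}

\begin{proof}
Let $\epsilon=1-t$. For $j\ge2$, the coefficient of $\epsilon^j$ in
$\ln^2(1-\epsilon)$ is $\frac2j\sum_{i<j}\frac1i$. These coefficients
$1,1,\frac{11}{12},\frac56,\dots$ are non-increasing, so
$t\ln^2t\le\epsilon^2-(\epsilon^4+\epsilon^5)/12$. Also
$-\ln(1-t^2)/t^2\le1+t^2/2+t^4/(3\epsilon)$. With $d=t-1/2$, the product of these
two functions is therefore at most
\[
\epsilon^2-\frac{\epsilon^4+\epsilon^5}{12}+\frac{\epsilon^2t^2}2+\frac{\epsilon t^4}3
=\frac{109}{384}-\frac{167}{192}d+\frac{29}{48}d^2+\frac5{24}d^3-\frac7{24}d^4-\frac14d^5.
\]
Substitute this bound and subtract the right side of the claim. The result is a
polynomial in $d$ whose coefficients, to five decimals and in increasing order of
degree, are
\[
0.00016,\quad-0.00010,\quad0.00441,\quad0.01819,\quad0.16454,\quad0.09817.
\]
For $|d|\le1/2$ it is at least $d^2(0.0044-0.019|d|+0.11d^2)\ge0$.
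\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
The hypothesis implies that $t\le1$, that $\nu\le1/4$, and that
$x,w\in[\nu,1-\nu]$. By \eqref{eq:plackett}, $J>0$. If $\nu\le1/100$, then
$\nu\le m\nu+b$ for all three pairs. So assume that $\nu\ge1/100$.

\emph{Step 1: Jensen's inequality.} Let $a=\Phi^{-1}(x)$ and $a'=\Phi^{-1}(w)$,
and put $L=(a^2+a'^2)/2$ and $M=(a+a')^2/4$. The exponent in \eqref{eq:plackett}
equals $-\frac L{1+\tau}-\frac{2\tau M}{1-\tau^2}$. Apply Jensen's inequality with
$\tau$ uniform on $[0,t]$, and use
$-\frac12\ln(1-\tau^2)\ge\frac{\tau^2}2+\frac{\tau^4}4$. This gives
\begin{equation}\label{eq:jensen}
\ln\frac{2\pi J}t\ge\frac{t^2}6+\frac{t^4}{20}
-M\,\frac{-\ln(1-t^2)}t-L\,\frac{\ln(1+t)}t.
\end{equation}
If $t=1$, then $x+w=1$ and $M=0$, and the term containing $M$ is omitted.

\emph{Step 2: bounds on $M$ and $L$.} By \eqref{eq:owen},
$4\Phi(a)(1-\Phi(a))\le e^{-a^2/2}$. So the odd function
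$\ln\frac{\Phi}{1-\Phi}$ has derivative at least $\sqrt{8/\pi}$ everywhere. Hence
\[
\sqrt{8/\pi}\;|a+a'|\le\Big|\ln\frac{xw}{(1-x)(1-w)}\Big|\le2\ln\frac1t,
\]
where the second inequality restates the hypothesis on $\nu$. Thus
$M\le\frac\pi8\ln^2t$.

Next, \eqref{eq:owen} expresses $4\Phi(a)(1-\Phi(a))$ as the Laplace transform of
a probability measure, evaluated at $a^2$. So
$\Lambda(a)=-\ln\big(4\Phi(a)(1-\Phi(a))\big)$ is a concave function of $a^2$ that
vanishes at $0$, and $a^2/\Lambda(a)$ is non-decreasing in $|a|$. At the quantiles
$0.95$ and $0.99$ this ratio is at most
\[
\frac{1.6449^2}{-\ln0.19}<1.63\qquad\text{and}\qquad
\frac{2.3264^2}{-\ln0.0396}<1.68,
\]
respectively. Since $\Lambda(a)+\Lambda(a')=2\ln\frac t{4\nu}$, we obtain
$L\le\lambda\ln\frac t{4\nu}$. Here we may take $\lambda=1.68$ for $\nu\ge1/100$,
and $\lambda=1.63$ for $\nu\ge1/20$.

Insert both bounds into \eqref{eq:jensen}. Then apply Claim~\ref{cl:poly} (or its
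limit, if $t=1$) and the inequality $\ln(1+t)\le\frac{t(6+t)}{6+4t}$, which is
checked by differentiation. We arrive at
\begin{equation}\label{eq:Xi}
\ln\frac{\pi J}{2\nu}\ge\Xi_\lambda(\nu)\triangleq\inf_{0<t\le1}
\left[\frac8{15}t-0.3335-\Big(\lambda\,\frac{6+t}{6+4t}-1\Big)\ln\frac t{4\nu}\right].
\end{equation}

\emph{Step 3: six values of $\Xi_\lambda$.} The factor
$\lambda\frac{6+t}{6+4t}-1$ is positive. So for any $t_0>0$ we may replace $\ln t$
in \eqref{eq:Xi} by its upper bound $\ln t_0+t/t_0-1$. The bracket then becomes
$K_0+K_1(t+\frac32)+K_2/(t+\frac32)$, where, with
$R=1+\frac3{2t_0}-\ln\frac{t_0}{4\nu}$,
\[
K_0=-1.1335-\Big(1-\frac\lambda4\Big)R-\frac{9\lambda}{8t_0},\qquad
K_1=\frac8{15}+\frac{4-\lambda}{4t_0},\qquad K_2=\frac{9\lambda R}8.
\]
If $R>0$, the AM--GM inequality gives $\Xi_\lambda(\nu)\ge K_0+2\sqrt{K_1K_2}$.
This formula yields the following lower bounds $\kappa$ on
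$\frac2\pi e^{\Xi_\lambda(\nu)}$. In every column $R>3$.
\[
\begin{array}{c|ccc|ccc}
\lambda&1.68&1.68&1.68&1.63&1.63&1.63\\
\nu&1/100&1/30&1/20&1/20&1/9&1/4\\
t_0&0.29&0.39&0.43&0.41&0.52&0.67\\\hline
\kappa&0.2070&0.3577&0.4225&0.4359&0.5727&0.7213
\end{array}
\]

\emph{Step 4: interpolation.} As an infimum of affine functions of $\ln\nu$, the
function $\Xi_\lambda$ is concave in $\ln\nu$. Let $(\nu_1,\kappa_1)$ and
$(\nu_2,\kappa_2)$ come from adjacent columns with the same $\lambda$. For
$\nu\in[\nu_1,\nu_2]$ we then have
\[
J\ge\kappa_1\nu\,(\nu/\nu_1)^q,\qquad\text{where }
q=\frac{\ln(\kappa_2/\kappa_1)}{\ln(\nu_2/\nu_1)}.
\]
So $\nu-J-m\nu$ is at most the concave function
$(1-m)\nu-\kappa_1\nu(\nu/\nu_1)^q$. On $[\nu_1,\nu_2]$ this function is largest
at the point nearest to $\nu_1\big(\frac{1-m}{(1+q)\kappa_1}\big)^{1/q}$. The
maxima, rounded up, are as follows.
\begin{center}
\begin{tabular}{ccccc}
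\toprule
$[\nu_1,\nu_2]$ & $q$ (approx.) & $m$ & maximum & $b$\\
\midrule
$[1/100,1/30]$ & $0.4543$ & $0.48$ & $0.00542$ & $0.0055$\\
$[1/30,1/20]$  & $0.4106$ & $0.48$ & $0.00544$ & $0.0055$\\
$[1/30,1/20]$  & $0.4106$ & $1/3$  & $0.01221$ & $0.0125$\\
$[1/20,1/9]$   & $0.3418$ & $1/3$  & $0.01246$ & $0.0125$\\
$[1/20,1/9]$   & $0.3418$ & $1/4$  & $0.01978$ & $0.0198$\\
$[1/9,1/4]$    & $0.2845$ & $1/4$  & $0.01976$ & $0.0198$\\
\bottomrule
\end{tabular}
\end{center}
In each row the maximum is below $b$. The lowest of the three lines $m\nu+b$
changes at $\nu=0.0477\ldots$ and at $\nu=0.0876$. Hence for every
$\nu\in[1/100,1/4]$ the table covers the lowest line, and all three inequalities
follow.
\end{proof}

\end{document}
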